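# Non-Abelian Mirror Maps in Chern-Simons Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the mirror map of every Kazama-Suzuki model on a flag manifold as an explicit sum over Wilson lines on a surface in Chern-Simons gauge theory. The main ingredient is a closed formula for the charge conjugation wall, valid for every simple simply connected gauge group and every level. The wall is a sum, with multiplicity one, over the lines whose highest weight is twice a weight up to a monopole charge. The same method attaches a multiplicity-free sum to every compact symmetric space at even level. We carry the wall through the field identifications of the coset, including those with fixed points, where a sign that we compute tells us when to dress it with a minuscule line. The result is a non-abelian Greene-Plesser construction which holds at all levels and on worldsheets of any genus.

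## 1. Introduction

Reversing the right-moving $U(1)$ charge of an $N=2$ superconformal field theory exchanges its two chiral rings, and for a Calabi-Yau sigma-model it exchanges complex and Kähler moduli [1]. This becomes useful when the reversal can be produced by an independent operation on the theory. For the minimal model at level $k$ the operation is an orbifold by $\mathbb Z_{k+2}$, and this is the basis of the Greene-Plesser construction of mirror manifolds [2].

Rational conformal field theories arise on the boundaries of three-dimensional gauge theories with action [3]

$$kS^{[G]}_{\rm CS}=\frac{k}{4\pi}\int{\rm Tr}\left(a\wedge da+\tfrac23\,a\wedge a\wedge a\right)\tag{1.1}$$

so that the mirror map should have a description in the bulk. Cooper, Kogan and Szabo [4] proposed one for the minimal models, in which monopole-instantons of a compact $U(1)$ field reverse the charges of Wilson lines. Abelian charge conjugation has since been understood exactly. It is implemented by a wall, which is obtained by summing over networks of lines of even charge on a surface [5]. We call the collection of lines that is summed over a *condensate*. The associated duality defects of Gepner models were recently studied in [6].

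Much less is known for the general $N=2$ cosets of Kazama and Suzuki [7]. Abelian dualities between axial and vector gaugings were considered in [8], but abelian lines cannot in general implement charge conjugation (see section 6.1). Some condensate exists on abstract grounds [9,10]. Its multiplicities are twisted fusion coefficients, which are given by Verlinde-type sums [11] that have been applied to Kazama-Suzuki models [12] and to monodromy defects in Chern-Simons theory [13]. At infinite level they become branching coefficients [14]. The closest result to ours is due to Wenzl [15], who constructed finite level analogs of the symmetric spaces of $SU(N)$ with orthogonal and symplectic stabilizers, and we claim no novelty where the two overlap. We know of no closed formula for a general group and level, nor of an explicit mirror condensate for a general coset.

In the following we will obtain both. Let $G$ be simple and simply connected, with weight lattice $P$. Regard the coroot lattice $Q^\vee$ as a sublattice of $P$ by means of the invariant form in which long roots have norm 2, and let $P_k$ be the set of dominant weights of level at most $k$. We will show that for every $k\geq1$ the charge conjugation wall has the condensate

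$$A_k(G)=\bigoplus_{\lambda\,\in\,P_k\,\cap\,(2P+kQ^\vee)}\lambda\tag{1.2}$$

This has a simple reading in the language of [4]. A charge $\mu$ which is reversed by the wall leaves behind a charge $2\mu$, and a monopole-instanton shifts charges by an element of $kQ^\vee$. Equation (1.2) says that this abelian rule holds unchanged for the highest weights of non-abelian lines, with no multiplicities and no further truncation. From it we derive the mirror condensate (5.7) of every Kazama-Suzuki model on a flag manifold.

The paper is arranged as follows. In section 2 we recall the coset models and their gauge theories, and in section 3 the relation between walls and condensates. In section 4 we derive (1.2). In section 5 we construct the mirror map, in section 6 we work it out for projective spaces and Grassmannians, and section 7 contains our conclusions.

## 2. Mirror maps in Kazama-Suzuki models

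### 2.1. The mirror automorphism

Let $G$ be compact, semisimple and simply connected, with a positive level for each simple factor, and let $H\neq G$ be the centralizer of a torus. The complexified Lie algebra decomposes as $\mathfrak g=\mathfrak h\oplus\mathfrak m^+\oplus\mathfrak m^-$. We write $\Delta^+$ for the roots of $\mathfrak m^+$ and $d=\dim\mathfrak m^+$. The chiral algebra of the model is the commutant of the $\mathfrak h$-currents in the product of the $G$ current algebra with $2d$ real fermions valued in $\mathfrak m^+\oplus\mathfrak m^-$ [7]. Tensor products of models are included, since $G$ need not be simple.

The Chevalley involution acts on the standard generators by

$$\theta(e_a)=-f_a,\qquad\theta(f_a)=-e_a,\qquad\theta(h_a)=-h_a\tag{2.1}$$

It sends each representation to its dual, preserves $\mathfrak h$ and exchanges $\mathfrak m^\pm$. It therefore acts on the coset, where it is the mirror automorphism $J\to-J$, $G^\pm\to G^\mp$ of the $N=2$ algebra [12]. The mirror theory is obtained by applying $\theta$ to the right-movers alone.

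### 2.2. Three-dimensional description

Let $\widetilde H=H'\times T'$, where $H'$ is the derived subgroup of $H$, which is simply connected, and $T'$ is its connected center. The bulk theory has the action

$$\mathcal I=kS^{[G]}_{\rm CS}+S^{[Spin(2d)]}_{\rm CS}-S^{[\widetilde H]}_{\rm CS}\tag{2.2}$$

where the last term carries the levels induced by the first two. Its Wilson lines $Y=(\Lambda,s;\mu)$ form a modular category $\mathcal D$. We call a line *abelian* if it is invertible under fusion.

The identification group $Z$ is the preimage in $\widetilde H$ of the center of $G$ [16]. Each $z\in Z$ defines a bosonic abelian line. Its monodromy with $Y$ is the phase $\chi_Y(z)$ by which $z$ acts on $\Lambda\otimes s\otimes\mu^*$, and we call $\chi_Y\in\widehat Z$ the charge of $Y$. Gauging the lines in $Z$ gives a modular category $\mathcal C$ [3]. A neutral line $Y$ gives the object

$$F(Y)=\bigoplus_{z\in Z}z\otimes Y\tag{2.3}$$

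of $\mathcal C$. This is irreducible unless $Y$ is a fixed point of some $z\neq1$, in which case it splits into resolved components.

We use the standard dictionary between the two descriptions [3,12,17]. The sectors of the coset are the lines of $\mathcal C$, and the branching space of an $\widetilde H$-module $N$ in a $G\times Spin(2d)$-module $M$ is $F(M\boxtimes N^*)$. When $M$ and $N$ are twisted by $\theta$, a non-zero branching space is a component of $F(M\boxtimes N^*)$ twisted by the mirror automorphism. This dictionary is the only input which we neither prove nor quote as a theorem. It is needed to identify the mirror among the symmetries of $\mathcal C$, and section 4 is independent of it.

## 3. Walls and condensates

### 3.1. Opening a wall

The wall of a symmetry can end on line defects. For an involution $\sigma$ of a simple Lie algebra, the irreducible defects are the integrable level $k$ modules of the $\sigma$-twisted current algebra. Together with the Wilson lines they form a $\mathbb Z_2$-crossed modular category, whose fusion multiplicities are the dimensions of spaces of twisted conformal blocks [18]. Lattice theories have a similar crossed extension [19]. Taking products, we obtain a crossed category $\mathcal D\oplus\mathcal D_\theta$ for the theory (2.2).

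Let $m$ be any non-zero defect. A small hole in the wall, bounded by $m$, multiplies an amplitude by the quantum dimension of $m$. Let us make such a hole in each face of a triangulation of the wall, and enlarge the holes until only thin ribbons remain. Each ribbon is a pair of parallel defects, so the wall has become a network of the ordinary line

$$A=m\otimes m^*\tag{3.1}$$

whose junctions are the evaluation maps of $m$. In precise terms, $A$ is an algebra whose modules are the defects, and this module category corresponds to the given symmetry under the isomorphism of [10] between invertible module categories and braided autoequivalences.

Inserting the network parallel to the worldsheet defines the generalized orbifold of the diagonal theory by $A$ [9]. That orbifold therefore equals the diagonal theory with the symmetry applied to the right-movers. This holds at every genus, up to a constant raised to the Euler number. Our task is to find a defect for which (3.1) can be evaluated.

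### 3.2. Abelian factors

Suppose that all lines are abelian, with fusion group $\mathcal A$, and that $\theta$ acts by inversion. The irreducible defects form a single orbit of $\mathcal A$. Their number is the number of lines fixed by $\theta$, which equals $|\mathcal A/2\mathcal A|$. The crossed braiding gives $a\otimes m\cong\theta(a)\otimes m$, so that $2\mathcal A$ stabilizes $m$, and by counting it is the full stabilizer. We thus recover the known result [5,19]

$$m\otimes m^*=\bigoplus_{a\in2\mathcal A}a\tag{3.2}$$

This applies to the torus $T'$ and to the fermions. For the latter, $2\mathcal A$ is trivial when $d$ is even and is generated by the vector line when $d$ is odd.

## 4. Charge conjugation in compact Chern-Simons gauge theory

In this section $G$ is simple, and $V_\lambda$ denotes its representation of highest weight $\lambda$.

### 4.1. Absence of level truncation

Let $\sigma$ be any involution of $\mathfrak g$, with even and odd subspaces $\mathfrak k$ and $\mathfrak p$. The $\mathfrak k$-module $\mathfrak p$ is either irreducible or the sum of two dual irreducible modules. For each irreducible summand let $y$ be a highest weight vector. Complete it to an $\mathfrak{sl}_2$-triple $(y,h,x)$, with $x\in\mathfrak p$ of opposite weight, and let $j=(h,h)/2$ be the index of this subalgebra.

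We need the following facts about the twisted current algebra, which is the central extension of $\mathfrak g[t,t^{-1}]^\sigma$ ([20], and section 2 of [21]). An irreducible $\mathfrak k$-module $T$ of highest weight $\tau$ is the space of ground states of an integrable level $k$ module $m_T$ if and only if

$$\ell=\tfrac12\,jk-\tau(h)\in\mathbb Z_{\geq0}\tag{4.1}$$

for each summand of $\mathfrak p$. The module $m_T$ is then the quotient of the module induced from $T$ by the submodule generated by the singular vectors $(y\,t^{-1})^{\ell+1}v_\tau$.

Suppose in addition that all eigenvalues of each $h$ on $T$ lie in $[-\frac12,\frac12]$. We claim that

$$\dim{\rm Hom}(\lambda,\,m_T\otimes m_T^*)=\dim{\rm Hom}_{\mathfrak k}(V_\lambda,{\rm End}\,T)\qquad\text{for all }\lambda\in P_k\tag{4.2}$$

In other words, the infinite level answer of [14] is exact for these defects.

To see this we adapt the usual description of three-point blocks [22]. Consider the sphere with the involution $t\to-t$, and place $m_T$ at $0$, its dual at $\infty$, and $\lambda$ at $t=1$. By the propagation theorem of [21], the conformal blocks are the linear forms on $m_T\otimes V_\lambda\otimes T^*$ which are invariant under $\mathfrak g[t^{-1}]^\sigma$. Here this Lie algebra acts on the last two factors by evaluation at $1$ and $\infty$. The theorem requires $\sigma$ to preserve a Borel subalgebra, which every involution does.

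The induced module is $U(\mathfrak g[t^{-1}]^\sigma)\otimes_{U(\mathfrak k)}T$. If it is used in place of $m_T$, the invariant forms are just the $\mathfrak k$-invariant forms $\varphi$ on $T\otimes V_\lambda\otimes T^*$. The singular vectors generate their submodule under $\mathfrak g[t^{-1}]^\sigma$ alone, so $\varphi$ descends to $m_T$ precisely when

$$\varphi\left(v_\tau\otimes y^{\ell+1}v\otimes w\right)=0\qquad\text{for all }v\in V_\lambda,\ w\in T^*\tag{4.3}$$

The triple generates an $\mathfrak{sl}_2$ current algebra of level $jk$, for which the level $k$ module $\lambda$ is integrable. Hence the eigenvalues of $h$ on $V_\lambda$ are at least $-jk$. Taking $v$ and $w$ to be eigenvectors, the eigenvalue of $h$ on the argument of (4.3) is at least

$$\tau(h)+2(\ell+1)-jk-\tfrac12=\tfrac32-\tau(h)\geq1\tag{4.4}$$

Since $\varphi$ is invariant under $h\in\mathfrak k$, the condition (4.3) holds automatically. Both ${\rm End}\,T$ and $m_T\otimes m_T^*$ are self-dual, so that (4.2) follows.

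### 4.2. Symmetric spaces

When $jk$ is even, the trivial representation of $\mathfrak k$ satisfies all of these conditions. By Cartan's theorem $V_\lambda$ contains at most one $\mathfrak k$-invariant vector, and the weights for which it contains one are the spherical weights, which are listed by the Cartan-Helgason theorem [23]. The wall of $\sigma$ therefore has the condensate

$$A_k(G/K)=\bigoplus_{\lambda\in P_k\ {\rm spherical}}\lambda\tag{4.5}$$

where $K$ is the fixed subgroup of $\sigma$. This is the algebra of functions on the symmetric space, cut off at level $k$. It exists for every involution at every even level.

### 4.3. The Chevalley involution at arbitrary level

We now take $\sigma=\theta$, for which the trivial representation is not allowed at odd level. The elements $u_a={\rm i}(f_a-e_a)$ lie in $\mathfrak k$, and $u_a$ is conjugate to $h_a$ inside the $\mathfrak{sl}_2$ of the node $a$. Introduce the polynomials

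$$p_n(x)=\prod_{r=0}^n(x-n+2r)\tag{4.6}$$

By Berman's theorem [24], $\mathfrak k$ is generated by the $u_a$ with the defining relations

$$p_{-C_{ab}}({\rm ad}\,u_a)\,u_b=0\qquad(a\neq b)\tag{4.7}$$

where $C_{ab}=2(\alpha_a^\vee,\alpha_b^\vee)/(\alpha_b^\vee,\alpha_b^\vee)$ is the Cartan matrix.

Call a node $a$ *active* if $k(\alpha_a^\vee,\alpha_a^\vee)/2$ is odd, and *inert* otherwise. At even level all nodes are inert. At odd level the inert nodes are the short roots of $B_n$, $C_n$ and $F_4$, whose coroots have even inner product with every coroot. In both cases

$$k\alpha_a^\vee\in2P\qquad\text{for inert }a\tag{4.8}$$

Let $T$ be an irreducible representation of the algebra generated by elements $\gamma_a$, one for each active node, with

$$\gamma_a^2=1,\qquad\gamma_a\gamma_b=(-1)^{k(\alpha_a^\vee,\alpha_b^\vee)}\,\gamma_b\gamma_a\quad(a\neq b)\tag{4.9}$$

Let $u_a$ act on $T$ as $\gamma_a/2$ when $a$ is active, and as zero when it is inert. Such representations are known as generalized spin representations, or small $K$-types [25].

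Let us check (4.7). There is nothing to do if $b$ is inert. If $b$ is active then $C_{ab}\equiv k(\alpha_a^\vee,\alpha_b^\vee)$ modulo 2. When this number is even, $u_a$ and $u_b$ commute on $T$, and $p_{-C_{ab}}(x)$ has the factor $x$. When it is odd, $a$ is active by (4.8) and $\gamma_a$ anticommutes with $\gamma_b$. Then $({\rm ad}\,u_a)^2u_b=u_b$ on $T$, and $p_{-C_{ab}}(x)$ has the factor $x^2-1$. Thus $T$ is a $\mathfrak k$-module, and it is irreducible because the $u_a$ generate the algebra (4.9).

To identify the elements $h$ of section 4.1, choose a long simple root $\alpha_a$. The eigenvalues of ${\rm ad}\,u_a$ lie between $-2$ and $2$. The extreme values occur once each, on vectors $y^\pm$ which lie in $\mathfrak p$ and in the $\mathfrak{sl}_2$ of the node $a$. Choose a Cartan subalgebra of $\mathfrak k$ containing $u_a$, and positive roots for which $u_a$ is dominant. A raising operator of $\mathfrak k$ either increases the eigenvalue of ${\rm ad}\,u_a$ or acts nilpotently on the line through $y^+$. In both cases it annihilates $y^+$.

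Hence $y^+$ is a highest weight vector of $\mathfrak p$, with $h=u_a$ and $j=1$. If $\mathfrak p$ has a second summand, this is dual to the first and has lowest weight vector $y^-$, so that its $h$ is conjugate to $-u_a$ under the Weyl group of $\mathfrak k$. It follows that each $h$ vanishes on $T$ at even level and has eigenvalues among $\pm\frac12$ at odd level. The condition (4.1) is therefore satisfied, and (4.2) applies to the defect $m_G\equiv m_T$.

### 4.4. The condensate

It remains to compute the right-hand side of (4.2). We use Kostant's presentation [26]

$$V_\lambda\cong U(\mathfrak k)\Big/\sum_aU(\mathfrak k)\,p_{\lambda_a}(u_a)\tag{4.10}$$

where $\lambda_a$ are the Dynkin labels. Its proof in the present case is short. Since $\mathfrak g=\mathfrak k\oplus\mathfrak b$, with $\mathfrak b$ the standard Borel subalgebra, the Verma module is free over $U(\mathfrak k)$ on its highest weight vector $v$. The kernel of its projection to $V_\lambda$ is generated by the vectors $f_a^{\lambda_a+1}v$. These are eigenvectors of $\mathfrak b$, so they generate the kernel under $\mathfrak k$ alone. Finally, in the $\mathfrak{sl}_2$ Verma module $\mathbb C[u_a]v$, the vectors $f_a^{\lambda_a+1}v$ and $p_{\lambda_a}(u_a)v$ generate the same $\mathbb C[u_a]$-submodule. Indeed, both generate the kernel of the projection to the irreducible module of dimension $\lambda_a+1$, on which $u_a$ has characteristic polynomial $p_{\lambda_a}$.

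According to (4.10), we must count the operators $\phi\in{\rm End}\,T$ with $p_{\lambda_a}({\rm ad}\,u_a)\phi=0$ for all $a$. For an inert node, a non-zero solution requires $\lambda_a$ to be even. For an active node, ${\rm ad}\,u_a$ vanishes on operators commuting with $\gamma_a$ and has eigenvalues $\pm1$ on those anticommuting with it. The condition is then

$$\gamma_a\,\phi\,\gamma_a=(-1)^{\lambda_a}\phi\tag{4.11}$$

Now ${\rm End}\,T$ is spanned by the monomials $\gamma^\xi=\prod_b\gamma_b^{\xi_b}$, where $\xi=\sum_b\xi_b\alpha_b^\vee$ is supported on the active nodes, and

$$\gamma_a\,\gamma^\xi\,\gamma_a=(-1)^{k(\xi,\alpha_a^\vee)}\gamma^\xi\tag{4.12}$$

The monomials are invertible, and two of them with the same signs (4.12) are proportional by Schur's lemma. So the multiplicity is at most one. It equals one exactly when $\lambda_a$ is even at the inert nodes and congruent to $k(\xi,\alpha_a^\vee)$ at the active nodes, for some such $\xi$. By (4.8) this is the condition $\lambda\in2P+kQ^\vee$. We have shown that

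$$m_G\otimes m_G^*=A_k(G)\tag{4.13}$$

for every simple $G$ and every $k\geq1$, which establishes (1.2).

At even level the condensate consists of the weights with even Dynkin labels. At odd level, for $SU(2n+1)$, $E_6$, $E_8$ and $G_2$, it contains every Wilson line exactly once. As a check, for $SU(2)$ it is the sum of all integer spins, which is indeed the square of the line of spin $k/4$ or $(k-1)/4$. The formula is also needed when $\theta$ is inner, since the choice of defect matters in the coset.

## 5. Mirror maps in coset Chern-Simons theory

We return to the theory (2.2). Let $m_G$ be the product of the defects (4.13) of the simple factors of $G$. Let $m_H$ be the corresponding product for $H'$, times an irreducible defect for $T'$. Let $m_F$ be an irreducible defect in the $\theta$-twisted Fock space of the fermions. The defect $m=m_G\boxtimes m_F\boxtimes m_H^*$ has the multiplicity-free condensate

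$$A=m\otimes m^*=\bigoplus\,(\Lambda,s;\mu)\tag{5.1}$$

in which the label of each simple factor runs over (1.2) at its own level, and the label of each abelian factor runs over (3.2). We denote by $A_0$ the sum of the neutral lines in $A$.

### 5.1. Field identifications

After $Z$ is gauged, $\theta$ no longer determines a unique symmetry. The $\theta$-equivariant sums of lines in $Z$ form the representation category of a finite group $\Gamma$, with

$$1\longrightarrow\widehat Z\longrightarrow\Gamma\longrightarrow\mathbb Z_2\longrightarrow1\tag{5.2}$$

The elements outside $\widehat Z$ act on $\widehat Z$ by inversion, because $\theta(z)=z^{-1}$. They are the possible lifts of $\theta$, and the mirror automorphism is one of them, say $g_0$. The subgroup $\widehat Z$ is the magnetic symmetry created by the gauging. On the lines of $\mathcal C$ it only permutes the resolved components of each fixed point.

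De-equivariantization [27] gives a $\Gamma$-crossed braided category $\mathcal E=\bigoplus_g\mathcal E_g$ with $\mathcal E_1=\mathcal C$. Its category of $\widehat Z$-equivariant objects is $\mathcal D\oplus\mathcal D_\theta$, and $F$ extends to the forgetful tensor functor. A line $Y$ is mapped to degree $\chi_Y$.

An irreducible defect $m$ is mapped to a multiple of a single $\widehat Z$-orbit of irreducible objects. An element $\chi\in\widehat Z$ carries $\mathcal E_g$ to $\mathcal E_{\chi g\chi^{-1}}=\mathcal E_{\chi^2g}$. Hence the degrees which occur in $F(m)$ form exactly one coset $[m]$ of the subgroup of squares $\widehat Z^2$. For any irreducible line $Y$ we then have

$$F(Y\otimes m)=\bigoplus_{g\in\chi_Y[m]}n_g\tag{5.3}$$

where the $n_g$ are non-zero and are permuted transitively by $\widehat Z$. By section 3.1, $B_g=n_g\otimes n_g^*$ is a condensate for the wall of $g$. Multiplying (5.3) by its dual and taking the part of trivial degree gives

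$$\bigoplus_{g\in\chi_Y[m]}B_g\cong F(Y\otimes Y^*\otimes A_0)\tag{5.4}$$

Every lift is reached by a suitable choice of $Y$. We must find a $Y$ which reaches $g_0$.

### 5.2. The sign of the twisted fermions

Multiplying $Y$ by an abelian line does not change the right-hand side of (5.4). Let $Z_*\subset Z$ consist of the elements with $z^2=1$ which have trivial monodromy with all abelian lines. By duality for finite abelian groups, every character trivial on $Z_*$ is the product of a square and the charge of an abelian line. Only the restriction of $\chi_Y$ to $Z_*$ therefore matters.

An element $z\in Z_*$ lies in $H'$, because the lines of $T'$ are abelian and separate its points. Thus $z=\exp({\rm i}\pi\xi)$ with $\xi=\sum_{a\in S}\alpha_a^\vee$, for a unique set $S$ of nodes of $H'$. It is central in both $G$ and $H'$. With the Bourbaki numbering, the central involutions of the simple groups have the following sets of nodes.

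| Type | $S$ | Cominuscule nodes |
|---|---|---|
| $A_{2n-1}$ | $\{1,3,\dots,2n-1\}$ | all |
| $B_n$ | $\{n\}$ | $1$ |
| $C_n$ | all odd-numbered nodes | $n$ |
| $D_n$ | $\{n-1,n\}$; for even $n$ also $\{1,3,\dots,n-3,n-1\}$ and $\{1,3,\dots,n-3,n\}$ | $1,\ n-1,\ n$ |
| $E_7$ | $\{2,5,7\}$ | $7$ |

No two nodes of $S$ are adjacent. Moreover, all of them are inert, both for $G$ and for $H'$. In a factor of even level this is automatic. In a factor of odd level $k'$, each cominuscule node $b$ gives an abelian line $k'\omega_b$, on which $z$ would act as $-1$ if $b$ belonged to $S$. The only non-empty sets which avoid the cominuscule nodes are those of $B_n$ and of $C_n$ with $n$ even, and these consist of short roots.

Consider the $\theta$-invariant element $\eta=\sum_{a\in S}u_a$. Its terms lie in commuting $\mathfrak{sl}_2$ subalgebras, so it is conjugate to $\xi$ in $H'$. The exponential $\exp({\rm i}\pi\eta_0)$ of its zero mode therefore commutes with all currents and fermions, and its value on a twisted module can be read off from the ground states. On $m_G$ and $m_H$ it equals $1$, since the nodes of $S$ are inert.

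The ground states of the twisted fermions form a spinor of the $d$ fermions which have zero modes. Each eigenspace of $\theta$ in $\mathfrak m^+\oplus\mathfrak m^-$ is isomorphic to $\mathfrak m^+$ under $\eta$. The eigenvalues of $\eta$ on these $d$ fermions are thus the even integers $(\alpha,\xi)$ with $\alpha\in\Delta^+$, and the non-zero ones come in opposite pairs. On the spinor, and hence on $m_F$, the operator $\exp({\rm i}\pi\eta_0)$ equals

$$\varepsilon(z)=(-1)^{\frac14\sum_{\alpha\in\Delta^+}|(\alpha,\xi)|}\tag{5.5}$$

Let $N$ be any irreducible twisted $\widetilde H$-module which occurs in $m_G\otimes m_F$, so that $\exp({\rm i}\pi\eta_0)=\varepsilon(z)$ on $N$. The defects form an indecomposable module category, and so $N$ occurs in $\mu\otimes m_H$ for some line $\mu$ of $\widetilde H$. Invariance of the corresponding conformal block under $\eta$ shows that $z$ acts on $\mu$ as $\varepsilon(z)$. In particular, $\varepsilon$ is a character of $Z_*$.

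The branching space of $N$ is a non-zero component of $F(m_G\boxtimes m_F\boxtimes N^*)$ of degree $g_0$. Since $N^*$ is contained in the product of $\mu^*$ and $m_H^*$, we conclude that

$$g_0\in\chi\,[m]\qquad\text{for some }\chi\in\widehat Z\text{ with }\chi|_{Z_*}=\varepsilon\tag{5.6}$$

### 5.3. The mirror condensate

Choose a line $X$ of $G$ on which $Z_*$ acts by $\varepsilon$. It can be taken trivial or minuscule in each simple factor, and we take $X=1$ whenever $\varepsilon=1$. By (5.6) and the definition of $Z_*$, there is an abelian line $a$ such that $g_0$ occurs in (5.3) for $Y=a\otimes X$. We arrive at our main result.

*For every Kazama-Suzuki model on a flag manifold, at every level and on worldsheets of every genus, the mirror theory is the orbifold by a condensate $B=B_{g_0}$ with*

$$\bigoplus_{g\in\widehat Z^2g_0}B_g\cong F(X\otimes X^*\otimes A_0)\tag{5.7}$$

*where $A_0$ is the neutral part of (5.1) and the summands on the left are the images of $B$ under the magnetic symmetry.*

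When there are no fixed points, $B$ is therefore the right-hand side of (5.7) with all multiplicities divided by $|Z^2|$. When there are fixed points the same is true of the total multiplicity of the resolved components of each sector. If $Z_*$ is trivial, the argument applies to any irreducible defect $m$ with $X=1$. We may then use (4.5) for an involution in the same outer class as $\theta$, and we may omit any simple factor on which $\theta$ is inner.

The construction extends to the string vacua of Gepner type [28] built from these cosets. When the central charge is a multiple of 3, the projection onto integer $U(1)$ charges is a further gauging. The line gauged is that of unit spectral flow, multiplied by the fermion line if $c/3$ is odd. It is bosonic and is inverted by $\theta$, so section 5.1 applies again. The defect $n_{g_0}$ decomposes into homogeneous components, and each of these bounds a wall which acts as $\theta$ on the $N=2$ algebra. Hence the part of $B$ which survives the projection is a direct sum of mirror condensates for the projected theory.

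## 6. Mirror symmetry in projective and Grassmannian models

### 6.1. Projective spaces

For $\mathbb{CP}^n$ we have $G=SU(n+1)$ and $H'=SU(n)$. The center of $G$ meets $H'$ trivially, so that $Z_*=1$ and there are no fixed points. For $n=1$ we omit the $SU(2)$ factor. Then (5.7) is the sum over the group $\mathbb Z_{k+2}\times\mathbb Z_2$ of even $U(1)$ and fermion charges, which is the orbifold of [2,4].

For $n\geq2$ and $k\geq3$, no abelian condensate gives the wall of $\theta$. Such a condensate would send each line $Y$ to its product with an abelian line, and so $Y\otimes Y$ would have to contain an abelian line. If $Y$ has $\Lambda=\omega_1$, the components of $Y\otimes Y$ have $\Lambda=2\omega_1$ or $\omega_2$, and neither of these is abelian.

Let us write out the replacement for $\mathbb{CP}^2$. Here $Z=\mathbb Z_6$, and the charge $q$ of $T'$ is defined modulo $6(k+3)$. We omit the $SU(2)$ factor, and the fermions contribute nothing because $d=2$. A line with even $q$ is then neutral when $q$ is congruent modulo 3 to the triality $t(\Lambda)$. The subgroup $Z^2=\mathbb Z_3$ permutes the lines of $A_0$ freely, shifting $q$ by $2(k+3)$. Choosing one line from each orbit gives

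$$B=\bigoplus_{\Lambda}\ \bigoplus_{\substack{q=0,2,\dots,2k+4\\ q\equiv t(\Lambda)\ {\rm mod}\ 3}}(\Lambda,0;0,q)\tag{6.1}$$

where $\Lambda$ runs over all of $P_k$ for odd $k$, and over the weights with even labels for even $k$.

At $k=1$ the model is the level 2 minimal model, and (6.1) consists of four abelian lines. At $k=3$ each of the ten lines of $SU(3)_3$ occurs twice. Three of these have dimension 1, six have dimension 2 and one has dimension 3. The Greene-Plesser group is thus replaced by twenty lines of total dimension 36.

### 6.2. Grassmannians

For $G=SU(p+r)$ and $H'=SU(p)\times SU(r)$, the group $Z_*$ is non-trivial exactly when $p$, $r$ and $k$ are all even. It is then generated by $-1$, for which $\xi=(1,-1,\dots,1,-1)$. Each of the values $(\alpha,\xi)=\pm2$ occurs $pr/4$ times, and (5.5) gives

$$\varepsilon(-1)=(-1)^{pr/4}\tag{6.2}$$

We must therefore take $X$ to be the fundamental line when $k$ is even and $p\equiv r\equiv2$ modulo 4. In all other cases $X=1$. No dressing is needed for the full flag manifolds either, where $H'$ is trivial, or for the hermitian symmetric spaces of $E_6$ and $E_7$, where $H'$ contains no central involution of $G$.

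## 7. Conclusions

We have found a multiplicity-free condensate for charge conjugation in Chern-Simons theory, given by one formula for all simple groups and all levels. It follows from the observation that defects with sufficiently small ground states fuse as they would at infinite level. Passing to cosets, we obtained an explicit orbifold which maps each Kazama-Suzuki model on a flag manifold to its mirror. The monopole-instantons of [4] appear in it through the lattice $kQ^\vee$, and the abelian symmetry of the minimal models is replaced by a non-invertible one.

Some matters have been left open. The junctions of the condensate are fixed by (3.1), but we have not expressed them as numbers in a basis of conformal blocks. In models with fixed points we have defined $B$ as a summand of (5.7) without listing its resolved components. We also do not claim that our condensate has the smallest possible dimension, and we have not treated $N=2$ cosets of unequal rank. Finally, for the Calabi-Yau vacua built from these models it would be interesting to find the geometric operation which corresponds to (5.7), as the quotient by phase symmetries does for Fermat hypersurfaces.

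## References

[1] W. Lerche, C. Vafa and N. Warner, Nucl. Phys. B 324 (1989) 427.

[2] B.R. Greene and M.R. Plesser, Nucl. Phys. B 338 (1990) 15; D. Gepner and Z. Qiu, Nucl. Phys. B 285 (1987) 423.

[3] E. Witten, Commun. Math. Phys. 121 (1989) 351; G. Moore and N. Seiberg, Phys. Lett. B 220 (1989) 422.

[4] L. Cooper, I.I. Kogan and R.J. Szabo, *Mirror Maps in Chern-Simons Gauge Theory*, hep-th/9710179.

[5] A. Kapustin and N. Saulina, arXiv:1012.0911; K. Roumpedakis, S. Seifnashri and S.-H. Shao, arXiv:2204.02407.

[6] P.-K. Oehlmann and S.A. Patil, arXiv:2612.41499.

[7] Y. Kazama and H. Suzuki, Nucl. Phys. B 321 (1989) 232.

[8] M. Henningson, *Mirror Symmetry for the Kazama-Suzuki Models*, hep-th/9402122.

[9] J. Fuchs, I. Runkel and C. Schweigert, Nucl. Phys. B 646 (2002) 353; J. Fröhlich, J. Fuchs, I. Runkel and C. Schweigert, arXiv:0909.5013.

[10] P. Etingof, D. Nikshych and V. Ostrik, Quantum Topol. 1 (2010) 209.

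[11] L. Birke, J. Fuchs and C. Schweigert, Adv. Theor. Math. Phys. 3 (1999) 671; V.B. Petkova and J.-B. Zuber, hep-th/0201239; M.R. Gaberdiel and T. Gannon, Nucl. Phys. B 639 (2002) 471.

[12] H. Ishikawa and T. Tani, hep-th/0306227.

[13] F. Ambrosino, J. Gomis and S.R. Kannagi, arXiv:2607.06669.

[14] A.Yu. Alekseev, S. Fredenhagen, T. Quella and V. Schomerus, hep-th/0205123.

[15] H. Wenzl, *Fusion Symmetric Spaces and Subfactors*, arXiv:1108.1428.

[16] D. Gepner, Phys. Lett. B 222 (1989) 207; A.N. Schellekens, Nucl. Phys. B 366 (1991) 27.

[17] J. Fröhlich, J. Fuchs, I. Runkel and C. Schweigert, Adv. Math. 199 (2006) 192.

[18] T. Deshpande and S. Mukhopadhyay, arXiv:1909.10799.

[19] T. Abe, C. Dong and H. Li, Commun. Math. Phys. 253 (2005) 171; R. McRae, Commun. Math. Phys. 383 (2021) 1939.

[20] V.G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed. (Cambridge University Press, 1990), chapters 8 and 10.

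[21] J. Hong and S. Kumar, *Conformal Blocks for Galois Covers of Algebraic Curves*, arXiv:1807.00118.

[22] A. Beauville, *Conformal Blocks, Fusion Rules and the Verlinde Formula*, alg-geom/9405001.

[23] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), chapter V.

[24] S. Berman, Commun. Algebra 17 (1989) 3165.

[25] G. Hainke, R. Köhl and P. Levy, arXiv:1110.5576; S.W. Lee, arXiv:1209.5653.

[26] B. Kostant, in: *Noncommutative Harmonic Analysis*, Progr. Math. 220 (Birkhäuser, 2004) 291.

[27] V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, Selecta Math. 16 (2010) 1, section 4.

[28] D. Gepner, Nucl. Phys. B 296 (1988) 757.
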